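\documentclass[10pt]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,mathtools,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bU}{\mathbb U}
\newcommand{\cO}{\mathcal O}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\convex}{\mathrm{convex}}
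\newcommand{\val}{\mathbf v}
\newcommand{\res}{\mathbf r}
\DeclareMathOperator{\lder}{{\dagger}}

\title[Absorbed Tuples and Factors of Constructible Extensions]{Absorbed Tuples and Factors of Constructible Extensions in o-Minimal Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C64; Secondary 12H05, 12J10}
\keywords{absorbed type, $T$-convex valuation, spherical completion, transserial o-minimal theory, weakly immediate type, wim-constructible extension}

\begin{document}

\begin{abstract}
Freni proved that an exponential o-minimal theory $T$ is transserial exactly when each element of a wim-constructible extension of models of $T_\convex$ is a generalized nested exponential of an absorbed element. I extend this characterization from single elements to tuples and infinite sequences, and remove a hypothesis of exponential boundedness from it.

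The extension rests on an exchange theorem for absorbed elements which holds in every o-minimal theory. It implies that wim-constructibility is preserved by adding finitely many elements to the base and by passing to subextensions of countable dimension. In every exponential theory both statements fail without the restriction on the dimension. This answers Freni's two questions on factors of wim-constructible extensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complete o-minimal theory expanding that of real closed fields, and let $T_\convex$ be the theory of its models equipped with a proper $T$-convex valuation ring $\cO$ (cf.\ \cite{DL}). We write $\val$ for the valuation and $\res$ for the residue map. The notation $\bE_*/\bE$ stands for an elementary extension of models of $T_\convex$. Bases, independence and dimension refer to $\dcl_T$, and $\bE\langle X\rangle\coloneqq\dcl_T(\bE\cup X)$.

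An element $x\in\bE_*\setminus\bE$ is \emph{absorbed} over $\bE$ if $\val(x-\bE)\subseteq\val(\bE)$. This happens in two ways: either $x$ is \emph{weakly immediate} (\emph{wim}), meaning that $\val(x-\bE)$ has no maximum, or some $\bE$-affine image of $x$ lies in $\cO$ and has a new residue. Let us say that $\bE_*/\bE$
\begin{enumerate}[label=(E\arabic*)]
\item is \emph{constructible} if it has a basis $(x_i:i<\alpha)$ in which each $x_j$ is absorbed over $\bE\langle x_i:i<j\rangle$;
\item is \emph{wim-constructible} (resp.\ \emph{res-constructible}) if the $x_j$ can all be taken wim (resp.\ with a new residue), and \emph{$\lambda$-bounded} wim-constructible, for an uncountable cardinal $\lambda$, if the wim types involved are given by pseudo-Cauchy sequences of length $<\lambda$;
\item has the \emph{gne-property} if each $y\in\bE_*\setminus\bE$ equals $g(z)$ for some $z$ absorbed over $\bE$ and some \emph{generalized nested exponential} (\emph{gne}) $g$ over $\bE$, that is, a map composed of finitely many exponentials, changes of sign and translations by elements of $\bE$.
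\end{enumerate}
The notions in (E2) and (E3) come from \cite{F1,FM,F2}. The main examples of wim-constructible extensions are the $T$-$\lambda$-spherical completions of \cite{F1}, which replace maximal immediate extensions in the presence of an exponential.

In \cite{F2}, Freni calls an exponential theory \emph{transserial} when it satisfies the following condition, where $\lder$ is the logarithmic derivative in $t$ and undefined terms count as $\infty$:
\begin{enumerate}[label=(TS)]
\item for every $\emptyset$-definable $f(\overline x,t)$ there is $m<\omega$ such that, in models of $T_\convex$, for every $\overline x$ one has $\min_{k\le m}|\lder^kf(\overline x,t)|<1$ for all large enough $t\in\cO$.
\end{enumerate}
Examples are $T_{\exp}$ and $T_{an,\exp}$. His main theorem \cite[Thm.~A]{F2} says that transseriality is equivalent to the gne-property for wim-constructible extensions, to the gne-property for res-constructible extensions, and to the conjunction of exponential boundedness with condition (2) below. It thus describes the \emph{unary} types realized in a completion. It does not describe pairs $(y_0,y_1)$, because the completion was not known to be wim-constructible over $\bE\langle y_0\rangle$. The first result of this paper removes this limitation.

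\begin{thmA}\label{thm:A}
For an exponential o-minimal theory $T$, the following conditions are equivalent:
\begin{enumerate}
\item $T$ is transserial;
\item whenever $(\bE,\cO)\models T_\convex$, $\cO<b<\bE^{>\cO}$ and $y\in\bE\langle b\rangle\setminus\bE$, there is a gne $g$ over $\bE$ with $y\equiv_\bE g(b)$;
\item for every constructible $\bE_*/\bE$ and every finite tuple $\overline a$ in $\bE_*$, the extension $\bE_*/\bE\langle\overline a\rangle$ has the gne-property;
\item for every constructible $\bE_*/\bE$, every sequence $(y_n)_{n<N}$ in $\bE_*$ which is independent over $\bE$ and has length $N\le\omega$ can be written as $y_n=g_n(z_n)$, where $g_n$ is a gne over $\bE\langle z_k:k<n\rangle$ and $z_n$ is absorbed over $\bE\langle z_k:k<n\rangle$.
\end{enumerate}
\end{thmA}

The gne-properties of \cite[Thm.~A]{F2} are the case $N=1$ of (4). The passage to arbitrary $N$ comes from the next theorem, which needs no assumption on $T$.

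\begin{thmA}\label{thm:B}
Let $T$ be any o-minimal theory, let $\bE_*/\bE$ be constructible (resp.\ $\lambda$-bounded wim-constructible), and let $\bL$ be an intermediate model.
\begin{enumerate}
\item If $\dim(\bL/\bE)$ is finite, then $\bE_*/\bL$ is constructible (resp.\ $\lambda$-bounded wim-constructible).
\item If $\dim(\bL/\bE)\le\aleph_0$, then $\bL/\bE$ is constructible (resp.\ $\lambda$-bounded wim-constructible).
\end{enumerate}
\end{thmA}

Whether the two factors $\bE_*/\bL$ and $\bL/\bE$ of a wim-constructible extension are always wim-constructible is asked in \cite[Sec.~3]{F1}, where it is noted that they are if $T$ is power-bounded. For exponential $T$, the results I know of concern $\bL/\bE$ with $\dim(\bL/\bE)=1$, and assume that $T$ is simply exponential \cite{F1} or transserial \cite{F2}. It turns out that in general both questions have a negative answer.

\begin{thmA}\label{thm:C}
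For every exponential o-minimal theory $T$ there are a wim-constructible $\bE_*/\bE$ and an intermediate model $\bK$, with $\aleph_1\le\dim(\bK/\bE)\le|T|^{\aleph_0}$, such that:
\begin{enumerate}
\item for every model $\bL$ between $\bE$ and $\bK$ with $\dim(\bL/\bE)=\aleph_0$, the extensions $\bK/\bL$ and $\bE_*/\bL$ are not constructible and do not have the gne-property;
\item $\bK/\bE$ is not constructible.
\end{enumerate}
\end{thmA}

So the bounds in Theorem~\ref{thm:A}(3),(4) and Theorem~\ref{thm:B}(1) are optimal. The bound in Theorem~\ref{thm:B}(2) cannot be dropped, and it is optimal for countable exponential $T$ under the continuum hypothesis. The analogous problem for residues was solved by Freni and Matthews \cite{FM}: all subextensions of a res-constructible extension are res-constructible if and only if the extension has countable dimension or its value group has no uncountable well-ordered subset.

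\smallskip

The method is the one introduced in \cite{F2}, namely the study of $\bE\langle x\rangle$ as a valued differential field. The new step is to compare the derivations of a two-dimensional extension over two different intermediate models. This gives the exchange property (Proposition~\ref{prop:exchange}) from which Theorem~\ref{thm:B} follows. The one-dimensional case of \cite[Thm.~A]{F2} is used only at the end, to deduce Theorem~\ref{thm:A}. For Theorem~\ref{thm:C}, I perturb every countable independent sequence, at finer and finer scales, so that it becomes the sequence of parameters of an infinitely nested exponential.

\section{Absorbed elements and derivations}\label{sec:prelim}

In this section we collect what is needed about \emph{simple} extensions, i.e.\ those of dimension $1$. For the basic theory of o-minimal structures see \cite{D}. Unless otherwise stated, ``definable'' and ``type'' refer to the language of $T$, and inclusions between models are elementary.

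We work inside some $(\bU,\cO)\models T_\convex$, with models $\bE\subseteq\bU$ of $T$ that are not contained in $\cO$, and we put $\cO_\bE\coloneqq\cO\cap\bE$. As usual $x\preceq y$ means $x\in\cO y$; the relations $\prec$ and $\asymp$ are derived from it, and $x\sim y$ means $x-y\prec x$. The \emph{special cut} of $\bE$ is the one between $\cO_\bE$ and $\bE^{>\cO}$.

\subsection{Simple extensions}

\begin{fact}[{\cite[(2.12), Secs.~3 and 5]{DL}}]\label{fact:DL}
\leavevmode
\begin{enumerate}
\item $T_\convex$ is weakly o-minimal, and $(\bE,\cO_\bE)$ is an elementary substructure of $(\bU,\cO)$.
\item If $\bF/\bE$ is simple, the $T$-convex rings of $\bF$ lying over $\cO_\bE$ are the convex hull of $\cO_\bE$ and $\{t\in\bF:|t|<\bE^{>\cO}\}$.
\item An elementary substructure of $\bE$ contained in $\cO_\bE$ is maximal among these if and only if it maps onto $\res(\bE)$. This makes $\res(\bE)$ a model of $T$, and $\dim(\res(\bF)/\res(\bE))\le1$ for every simple $\bF/\bE$.
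\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Secs.~2 and 3, Thms.~A and B]{F1}}]\label{fact:wim}
\leavevmode
\begin{enumerate}
\item Whether $x$ is wim over $\bE$ depends only on its cut. If it is, then $\bE\langle x\rangle$ has the same residue field as $\bE$ and omits the special cut of $\bE$.
\item Every $\bE$ has a $\lambda$-bounded wim-constructible extension $\bE_\lambda$ which is $\lambda$-spherically complete (chains of fewer than $\lambda$ balls have non-empty intersection). It is unique up to isomorphism over $\bE$, and is called the $T$-$\lambda$-spherical completion of $\bE$.
\item Every $\lambda$-bounded wim-constructible extension of $\bE$ embeds over $\bE$ in every $\lambda$-spherically complete extension of $\bE$.
\end{enumerate}
\end{fact}

\begin{definition}
A simple extension $\bF/\bE$ is \emph{wim} if it contains a wim element, \emph{residual} if $\res(\bF)\ne\res(\bE)$, and \emph{absorbed} if it is one of the two or, equivalently, if it contains an absorbed element. Otherwise it is \emph{purely valuational}, as in \cite{F1}. We call $y\neq0$ \emph{reduced} over $\bE$ if $\val(y)\notin\val(\bE)$.
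\end{definition}

\begin{remark}\label{rmk:basic}
The following observations will be used throughout.
\begin{enumerate}
\item If $y$ is reduced, then $y\preceq y-c$ for all $c\in\bE$. In a purely valuational extension every $y\notin\bE$ has a reduced translate $y-c$ with $c\in\bE$.
\item If $\bF/\bE$ is not residual, then $\cO_\bE$ is cofinal in $\cO_\bF$.
\item If $x$ is absorbed, then $\bE$ has elements on both sides of $x$ and no nearest one on either side. So an $\bE$-definable set containing $x$ contains an interval $[t_-,t_+]\ni x$ with $t_\pm\in\bE$. If $\bL\supseteq\bE$ omits $\tp(x/\bE)$, the same is true of $\bL$-definable sets, still with $t_\pm\in\bE$.
\item If $x$ is wim over $\bE$ and $\bL\supseteq\bE$ omits $\tp(x/\bE)$, then $x$ is wim over $\bL$, because by (3) the set $\val(x-\bE)$ is cofinal in $\val(x-\bL)$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:same-type}
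If $y,d>0$ are reduced over $\bE$ and $y\asymp d$, then they have the same type over $\bE$ in the language of $T_\convex$.
\begin{proof}
Otherwise, by weak o-minimality, some initial segment $C$ definable in $(\bE,\cO_\bE)$ contains exactly one of them. By Fact~\ref{fact:DL}(1) there are then positive $s,t\in\bE$ with $s\in C$, $t\notin C$ and $s\asymp t$. Since $s<\max(y,d)$ and $t>\min(y,d)$, we get $y\asymp s$, a contradiction.
\end{proof}
\end{lemma}

\subsection{Derivations of a simple extension}

In this subsection $T$ is exponential and $\bF/\bE$ is simple. Recall that $\log|y|\in\cO$ if and only if $y\asymp1$.

\begin{notation}
For $x\in\bF\setminus\bE$, let $\partial_x$ be the derivation of $\bF$ with $\partial_x(f(x))=f'(x)$ for all $\bE$-definable $f$ (cf.\ \cite{FK}). It has kernel $\bE$, it obeys the chain rule for $\bE$-definable $C^1$ functions, and $\partial_x=\partial_x(y)\,\partial_y$ for $y\in\bF\setminus\bE$. Below $\partial$ denotes any one of these derivations, $\lder y\coloneqq\partial y/y$, and
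\[M(\partial)\coloneqq\{q\in\bF: q\preceq\partial e\text{ for some }e\in\cO_\bF\}.\]
\end{notation}

The next three lemmas are, in substance, special cases of results in \cite[Secs.~3 and 4]{F2}, and computations of this kind go back to Rosenlicht \cite{R}. We include short direct proofs.

\begin{lemma}\label{lem:mvt}
Suppose that $\bF/\bE$ is not residual, and let $y,w\in\bF$.
\begin{enumerate}
\item If $\partial y\preceq\partial w$, then $y-c\preceq w$ for some $c\in\bE$.
\item $\partial y\in M(\partial)$ if and only if $y\in\bE+\cO$. For $y\ne0$, $\lder y\in M(\partial)$ if and only if $\val(y)\in\val(\bE)$.
\item If $y$ is reduced and $w\prec y$, then $\partial w\prec\partial y$.
\end{enumerate}
\begin{proof}
(1) If $w\in\bE$ then $y\in\bE$. So assume $w\notin\bE$ and $w>0$, and write $y=f(w)$. Since $f'(w)\preceq1$, there is $k\in\cO_\bE$ with $|f'|\le k$ on an $\bE$-definable interval $(p,q)\ni w$, where $p\ge0$. Then $c\coloneqq\lim_{t\to p^+}f(t)$ exists in $\bE$ and $|y-c|\le kw$.

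(2) Apply (1) with $w\in\cO_\bF$, first to $y$ and then to $\log|y|$.

(3) Otherwise (1) would give $y\preceq y-c\preceq w$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:bound}
Let $x\in\bF$ and $e\in\cO_\bF$. If $x$ is wim, then $\partial_xe\preceq1/(x-c)$ for some $c\in\bE$. If $x\in\cO$ has a new residue, the same holds with $c=0$, i.e.\ $\partial_xe\preceq1$.
\begin{proof}
Write $e=f(x)$. If $x$ is wim, there are $k\in\cO_\bE$ and $t_-<x<t_+$ in $\bE$ such that on $[t_-,t_+]$ the function $f$ is $C^1$, $|f|\le k$, and $|f'|$ is monotone. For one $c\in\{t_-,t_+\}$ we have $|f'|\ge|f'(x)|$ between $x$ and $c$, so $|f'(x)(x-c)|\le2k$ by the mean value theorem.

Now let $x\in\cO$ have a new residue and suppose $f'(x)\succ1$. By Fact~\ref{fact:DL}(1), $x$ lies in a convex subset of $\cO$, definable in $(\bE,\cO_\bE)$, on which $f$ is $C^1$ and $f\preceq1\prec f'$. This set contains some $c\in\bE$. As $x-c\asymp1$, the mean value theorem gives $f(x)-f(c)\succ1$, a contradiction.
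\end{proof}
\end{lemma}

\begin{lemma}\label{lem:wim-der}
Let $x\in\bF$ be wim and $y\in\bF$.
\begin{enumerate}
\item If $y$ is reduced, then $\lder\partial y-\lder\partial x\sim\lder y$.
\item If $y$ is wim, then $\val(\partial_xy)\in\val(\bE)$.
\end{enumerate}
\begin{proof}
(1) Rescaling $\partial$ multiplies both sides by the same factor, so assume $\partial=\partial_x$. For $c\in\bE$, Lemma~\ref{lem:mvt}(2) gives $1/(x-c)\in M(\partial)$, whereas $q\coloneqq\lder y\notin M(\partial)$. Thus $1/q\prec x-c$ for all $c\in\bE$, and Lemma~\ref{lem:mvt}(1) yields $\partial(1/q)\prec\partial x=1$, that is, $\lder q\prec q$. Hence $\lder\partial y=\lder(yq)=q+\lder q\sim q$.

(2) Suppose $p\coloneqq\partial y/\partial x$ is reduced. By (1), both $\lder\partial p-\lder\partial x$ and $\lder\partial p-\lder\partial y$ are $\sim\lder p$. This is absurd, as their difference is $\lder p$.
\end{proof}
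\end{lemma}

The following lemma is how we will rule out purely valuational extensions.

\begin{lemma}\label{lem:pv}
Suppose that $\bF/\bE$ is purely valuational and $y\in\bF$ is reduced. There is $e\in\cO_\bF$ such that, for all $r\in\bE^{\ne0}$ and all reduced $w\in\cO_\bF$:
\begin{enumerate}
\item if $r\partial y\in M(\partial)$, then $r\partial y\prec\partial e$;
\item if $r\partial y\notin M(\partial)$, then $r\partial y\succ\lder y$;
\item if $\partial w\succeq\partial e$, then $\lder w\prec\lder y$.
\end{enumerate}
\begin{proof}
Let $u$ be a reduced translate of $\log|y|$. Since $\log|y|\notin\bE+\cO$, we have $u\succ1$. Put $e\coloneqq1/u$, so that $\partial u=\lder y$ and $\partial e=-\lder y/u^2$.

(1) By Lemma~\ref{lem:mvt}(2), $ry\in\bE+\cO$, and as $ry$ is reduced, $ry\prec1$. Moreover $\log|ry|$ is a translate of $u$, so $\log|ry|\succeq u$. Since $\exp(t)\ge t^3/6$ for $t>0$, it follows that $ry\prec u^{-2}$. Thus $r\partial y=ry\lder y\prec\partial e$.

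(2) In this case $ry\succ1$, so $r\partial y=ry\lder y\succ\lder y$.

(3) As $e$ is reduced, Lemma~\ref{lem:mvt}(3) gives $1/u\preceq w\prec1$. Hence $\log|w|\preceq\log|u|\prec u$, and the same lemma gives $\lder w\prec\partial u=\lder y$.
\end{proof}
\end{lemma}

\section{Exchange for absorbed elements}\label{sec:exchange}

In this section we prove Theorem~\ref{thm:B}. The main work concerns extensions of dimension $2$. In the first two subsections we fix the following setting:
\begin{enumerate}[label=(C\arabic*)]
\item $T$ is exponential and $\bF=\bE\langle a,w\rangle$ has dimension $2$ over $\bE$; we put $\bA\coloneqq\bE\langle a\rangle$ and $\bL\coloneqq\bE\langle w\rangle$;
\item $a$ is wim over $\bE$, or $a\in\cO$ and $\res(a)\notin\res(\bE)$;
\item $\bF=\bA\langle z\rangle$ for some $z$ which is wim over $\bA$.
\end{enumerate}
Subscripts $1$ and $2$ on a binary function denote partial derivatives.

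\subsection{The upper factor}

\begin{lemma}\label{lem:upper}
The extension $\bF/\bL$ is absorbed.
\begin{proof}
Suppose it is purely valuational. Let $D$ be the derivation $\partial_a$ of $\bF/\bL$, which extends the derivation $\partial_a$ of $\bA/\bE$. Put $M\coloneqq M(D)$ and
\[N\coloneqq\{q\in\bF:q\preceq De\text{ for some }e\in\cO_\bA\}\subseteq M.\]
Call \emph{coordinate} any element of $\cO$ of the form $(z-c)/s$ with $c\in\bA$ and $s\in\bA^{\neq0}$.

\emph{Step 1: for each $e\in\cO_\bF$ there is a coordinate $\zeta$ with $De\in N+\cO_\bF D\zeta$.}
Apply Lemma~\ref{lem:bound} to $\bF/\bA$ to get $c\in\bA$ with $\partial_ze\preceq1/(z-c)$. Take $s\in\bA$ with $s\asymp z-c$ and put $\zeta\coloneqq(z-c)/s$. Write $e=\Phi(a,\zeta)$ with $\Phi$ definable over $\bE$. As $(a,\zeta)$ is independent over $\bE$, $\Phi$ is $C^1$ on an open $\bE$-definable set $U\ni(a,\zeta)$. Also $\Phi_2(a,\zeta)=s\,\partial_ze\preceq1$.

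By Remark~\ref{rmk:basic}(2),(3) there are $k\in\cO_\bA$ and $t_-<\zeta<t_+$ in $\bA$ such that $\{a\}\times[t_-,t_+]\subseteq U$ and, on $[t_-,t_+]$, the functions $|t|$, $|\Phi(a,t)|$, $|\Phi_2(a,t)|$ are bounded by $k$ and $\Phi_1(a,t)$ is monotone. By the chain rule
\[\Phi_1(a,t_\pm)=D\big(\Phi(a,t_\pm)\big)-\Phi_2(a,t_\pm)\,Dt_\pm\in N.\]
Since $N$ is convex, $\Phi_1(a,\zeta)\in N$. The claim follows from $De=\Phi_1(a,\zeta)+\Phi_2(a,\zeta)D\zeta$.

\emph{Step 2: there is $y\in\bF\setminus\bL$ such that}
\begin{equation}\label{eq:generate}
\forall e\in\cO_\bF\;\exists r\in\bL^{\ne0},\qquad De\preceq rDy\quad\text{and}\quad rDy\in M.
\end{equation}
Suppose first that $D\zeta\in N$ for all coordinates $\zeta$. Then $M=N$ by Step~1. Given $e$, Lemma~\ref{lem:bound} for $\bA/\bE$ provides $c\in\bE$ with $De\preceq1/(a-c)$. Choose $r\in\bE$ with $r\asymp1/(a-c)$. Then $De\preceq r=D(r(a-c))\in M$, so $y=a$ works.

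Otherwise let $y$ be a coordinate with $Dy\succ N$. Given $e$, take $\zeta$ as in Step~1 and write $\zeta=(y-c)/s$ with $c,s\in\bA$.

If $s\succeq1$, then $1/s$ and $c/s$ lie in $\cO_\bA$, so $D\zeta\in Dy/s+N$. Hence $De\preceq Dy\in M$ and we can take $r=1$.

If $s\prec1$, then $y=c+s\zeta$ with $c,s\in\cO_\bA$, so $Dy\in sD\zeta+N$ and $D\zeta\sim Dy/s$. Hence $De\preceq Dy/s\in M$. Furthermore $Ds\in N$, so $Ds/s\prec Dy/s$ and $Ds/s\in M$. By Lemma~\ref{lem:mvt}(2) for $\bF/\bL$, there is $r\in\bL$ with $r\asymp1/s$, and this $r$ is as required.

Finally, replace $y$ by a translate which is reduced over $\bL$. This does not change $Dy$, so \eqref{eq:generate} contradicts Lemma~\ref{lem:pv}(1) for $\bF/\bL$.
\end{proof}
\end{lemma}

\subsection{The lower factor}

Here we specialize $a$ to nearby points of $\bE$, so that $z$ specializes to elements of $\bL$, and then differentiate with respect to the point.

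\begin{lemma}\label{lem:lower}
The extension $\bL/\bE$ is absorbed.
\begin{proof}
Suppose it is purely valuational.

\emph{Step 1: $\bL$ omits $\tp(a/\bE)$, and elements of $\bL$ reduced over $\bE$ are reduced over $\bA$.}
If the first assertion fails, there is an isomorphism $\iota:\bA\to\bL$ of models of $T$ over $\bE$. The same is true if the second fails, by Lemma~\ref{lem:same-type}. Now $\cO_\bL$ is the convex hull of $\cO_\bE$, and $\iota(\cO_\bA)\ne\cO_\bL$ because $\bA/\bE$ is absorbed. By Fact~\ref{fact:DL}(2), $\cO_\bA$ contains some $b>\cO_\bE$ and $\bE^{>\cO}$ is coinitial in $\bA^{>\cO}$. Then $\iota(b)\notin\cO$ and $0<\iota(b)<\bE^{>\cO}$, so $\iota(b)$ realizes the special cut of $\bA$. This contradicts (C3) and Fact~\ref{fact:wim}(1).

Say that something holds \emph{for $t$ near $a$} if it holds for all $t\in\bE\cap[t_-,t_+]$, for some $t_-<a<t_+$ in $\bE$. By Step~1 and Remark~\ref{rmk:basic}(3), an $\bL$-definable property of $a$ holds on such an interval.

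Let $\partial$ be the derivation $\partial_w$ of $\bF/\bA$, which extends the derivation $\partial_w$ of $\bL/\bE$. Write $z=h(a,w)$, where $h$ is $\bE$-definable, and is $C^3$ with $h_2\ne0$ on an open $\bE$-definable set containing $(a,w)$. Put
\[H\coloneqq\log|h_2|,\qquad \eta(t)\coloneqq H_2(t,w).\]
The function $\eta$ is $\bL$-definable and $\eta(a)=\lder\partial z$. For $t$ near $a$ the element $h(t,w)$ lies in $\bL\setminus\bE$, since $\partial h(t,w)=h_2(t,w)\neq 0$. Let $y_t$ be a translate of it by an element of $\bE$ which is reduced over $\bE$. Then $\eta(t)=\lder\partial y_t$. As $y_t$ is reduced over $\bA$, Lemma~\ref{lem:wim-der}(1) for $\bF/\bA$ gives
\begin{equation}\label{eq:eta}
\eta(t)-\eta(a)\sim\lder y_t\qquad\text{for $t$ near $a$.}
\end{equation}

\emph{Step 2: if $y\in\bL$ is reduced over $\bE$, then $\lder y_t\prec\lder y$ for $t$ near $a$.}
Let $e\in\cO_\bL$ be given by Lemma~\ref{lem:pv} for $\bL/\bE$ and $y$. By Lemma~\ref{lem:bound} for $\bF/\bA$, and since $\val(z-\bA)$ has no maximum, there is $c\in\bA$ with $(z-c)\partial e\prec\partial z$. By Remark~\ref{rmk:basic}(2) there is $s\in\bA$ with $s\asymp z-c$ and $s\ge|z-c|$. Write $c=\gamma(a)$ and $s=\rho(a)$ with $\gamma,\rho$ definable over $\bE$. The $\bL$-definable conditions
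\[\rho(t)>0,\qquad|h(t,w)-\gamma(t)|\le\rho(t),\qquad\rho(t)|\partial e|\le|h_2(t,w)|\]
hold at $a$, hence for $t$ near $a$. For such $t$ the reduced element $y_t/\rho(t)$ lies in $\cO$ by Remark~\ref{rmk:basic}(1), and its derivative is $\succeq\partial e$. By Lemma~\ref{lem:pv}(3), $\lder y_t=\lder(y_t/\rho(t))\prec\lder y$.

\emph{Step 3: both $\eta(a)$ and $a$ are wim over $\bL$.}
By \eqref{eq:eta}, $\eta$ is not constant around $a$. So it is continuous and strictly monotone there, and $\eta(a)\notin\bL$. Given $c\in\bL$, choose $t_-<a<t_+$ in $\bE$ so close to $a$ that on $[t_-,t_+]$ the function $\eta$ is continuous, monotone and omits the value $c$, and that \eqref{eq:eta} holds at $t_\pm$. For one $t\in\{t_-,t_+\}$, $\eta(t)$ lies between $c$ and $\eta(a)$. By Step~2 applied to $y_t$ and by \eqref{eq:eta}, there is $t'\in\bE$ with
\[\eta(t')-\eta(a)\prec\eta(t)-\eta(a)\preceq c-\eta(a).\]
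Thus $\eta(a)$ is wim over $\bL$. It follows that $\res(\bF)=\res(\bL)=\res(\bE)$, so by (C2) $a$ is wim over $\bE$. By Step~1 and Remark~\ref{rmk:basic}(4) it is wim over $\bL$.

\emph{Step 4: conclusion.}
By Lemma~\ref{lem:wim-der}(2) for $\bF/\bL$, we have $\eta'(a)\asymp d$ for some $d\in\bL^{>0}$. So $d/k\le|\eta'(a)|\le kd$ for some positive $k\in\cO_\bL$, and hence $\eta'\asymp d$ on an interval $[t_-,t_+]\ni a$ with $t_\pm\in\bE$. We take this interval small enough for $H$ to be $C^2$ around $[t_-,t_+]\times\{w\}$. Put $\ell\coloneqq H_1(t_-,w)\in\bL$. Then
\[\partial\ell=H_{12}(t_-,w)=\eta'(t_-)\asymp d.\]
In particular $\ell\notin\bE$; let $y$ be a reduced translate of $\ell$. For $t$ near $a$ pick $r_t\in\bE$ with $r_t\asymp t-a$. By \eqref{eq:eta} and the mean value theorem,
\[\lder y_t\asymp(t-a)d\asymp r_t\,\partial y.\]
Now argue in $\bL/\bE$. Since $y_t$ is reduced, $\lder y_t\notin M(\partial|_\bL)$ by Lemma~\ref{lem:mvt}(2). So Lemma~\ref{lem:pv}(2) gives $\lder y_t\asymp r_t\partial y\succ\lder y$ for $t$ near $a$, contradicting Step~2.
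\end{proof}
\end{lemma}

\subsection{Factors of constructible extensions}

In this subsection $T$ is arbitrary.

\begin{proposition}[Exchange]\label{prop:exchange}
Let $\bA/\bE$ and $\bF/\bA$ be absorbed simple extensions, and let $\bE\subsetneq\bL\subsetneq\bF$. Then $\bL/\bE$ and $\bF/\bL$ are absorbed.
\begin{proof}
By \cite{M}, $T$ is power-bounded or exponential. In the first case the valuation property \cite{DS,Ty} says that if $\val(\bE\langle x\rangle)\ne\val(\bE)$, then $x$ has a reduced translate. So a simple extension is absorbed exactly when it preserves the value group, and the statement is clear.

Let $T$ be exponential and assume $\bL\ne\bA$. If $\bF/\bA$ is wim, apply Lemmas~\ref{lem:upper} and~\ref{lem:lower}. If both $\bF/\bA$ and $\bA/\bE$ are residual, then $\dim(\res(\bF)/\res(\bE))=2$, so $\bL/\bE$ and $\bF/\bL$ are residual by Fact~\ref{fact:DL}(3).

In the remaining case $\bF/\bA$ is residual and $\bA=\bE\langle a\rangle$ with $a$ wim. If $\bL$ realizes $\tp(a/\bE)$, then $\bL/\bE$ is wim. Otherwise $\bF/\bL$ is wim, by Remark~\ref{rmk:basic}(4). Either way the other factor must be residual, because $\res(\bF)\ne\res(\bE)$.
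\end{proof}
\end{proposition}

By a \emph{construction} we mean a continuous chain $(\bE_i)_{i\le\alpha}$ in which every $\bE_{i+1}/\bE_i$ is simple and absorbed.

\begin{proposition}\label{prop:one-element}
If $(\bE_i)_{i\le\alpha}$ is a construction and $w\in\bE_\alpha\setminus\bE_0$, then:
\begin{enumerate}
\item $\bE_0\langle w\rangle/\bE_0$ is absorbed;
\item $(\bE_i\langle w\rangle)_{i\le\alpha}$ is a construction, once its one repeated term is deleted.
\end{enumerate}
\begin{proof}
Let $\beta$ be such that $w\in\bE_{\beta+1}\setminus\bE_\beta$, so that $\bE_\beta\langle w\rangle=\bE_{\beta+1}$.

(1) Argue by induction on $\alpha$, for all constructions at once. Let $j\le\beta$ be least such that $\bE_j\langle w\rangle/\bE_j$ is absorbed. By Proposition~\ref{prop:exchange}, $j$ is not a successor. Suppose it is a limit, and choose $z\in\bE_j\langle w\rangle$ absorbed over $\bE_j$. Then $z\in\bE_i\langle w\rangle$ for some $i<j$, and $\bE_i\langle w\rangle/\bE_i$ is purely valuational. After a translation and a change of sign we may assume that $z$ is positive and reduced over $\bE_i$. There is a positive $d\in\bE_j$ with $d\asymp z$. By Lemma~\ref{lem:same-type}, $\bE_i\langle d\rangle$ and $\bE_i\langle z\rangle$ are isomorphic over $\bE_i$ as valued fields, so $\bE_i\langle d\rangle/\bE_i$ is purely valuational. This contradicts the inductive hypothesis for $(\bE_k)_{i\le k\le j}$. Hence $j=0$.

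(2) For $i<\beta$, the extension $\bE_{i+1}\langle w\rangle/\bE_{i+1}$ is absorbed by (1), so $\bE_{i+1}\langle w\rangle/\bE_i\langle w\rangle$ is absorbed by Proposition~\ref{prop:exchange}. For $i>\beta$ we have $\bE_i\langle w\rangle=\bE_i$.
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $(w_n)_{n<N}$, with $N\le\omega$, be a basis of $\bL/\bE$ and put $\bL_n\coloneqq\bE\langle w_k:k<n\rangle$. By Proposition~\ref{prop:one-element} and induction on $n$, each $\bE_*/\bL_n$ is constructible and each $\bL_{n+1}/\bL_n$ is absorbed. This proves (1) and (2) for constructible extensions. If $\bE_*/\bE$ is wim-constructible, then $\res(\bE_*)=\res(\bE)$, so all the simple extensions obtained are wim.

It remains to see that Proposition~\ref{prop:one-element} preserves $\lambda$-boundedness. Call a type \emph{small} if it is implied by fewer than $\lambda$ of its formulas. A wim type $\tp(x/\bE)$ is given by a pseudo-Cauchy sequence of length $<\lambda$ if and only if it is small, since both conditions say that $\val(x-\bE)$ has cofinality $<\lambda$. As for isolated types, smallness is invariant under interdefinability, and $\tp(x,y/\bE)$ is small if and only if $\tp(x/\bE)$ and $\tp(y/\bE\langle x\rangle)$ are.

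Let $\bE_{i+1}=\bE_i\langle x_i\rangle$ with all $\tp(x_i/\bE_i)$ small, and let $w\in\bE_\alpha\setminus\bE_i$. Let $j\ge i$ be least such that $\tp(w/\bE_i)$ has a realization $w'$ in $\bE_{j+1}$. Then $w'$ is interdefinable with $x_j$ over $\bE_j$, so $\tp(w'/\bE_j)$ is small. As $\bE_j$ omits $\tp(w/\bE_i)$, every $\bE_j$-definable interval around $w'$ contains an $\bE_i$-definable one around $w'$. Hence $\tp(w/\bE_i)$ is small. So if $w\notin\bE_{i+1}$, then $\tp(x_i,w/\bE_i)$ is small, and therefore so is $\tp(x_i/\bE_i\langle w\rangle)$.
\end{proof}

\section{Infinitely nested exponentials}\label{sec:nested}

This section contains the proof of Theorem~\ref{thm:C}. Throughout, $T$ is exponential.

\subsection{Extensions without wim elements}

The obstruction we use is an element of the shape $c_0+\exp(c_1+\exp(c_2+\cdots))$. Such nested expansions are familiar from the theory of transseries \cite{H}.

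\begin{lemma}\label{lem:nested}
Let $y_k>\cO$ for $k<\omega$, and set
\[c_k\coloneqq y_k-\exp(y_{k+1}),\qquad\bP_n\coloneqq\bE\langle y_k:k<n\rangle,\qquad\bL_n\coloneqq\bE\langle c_k:k<n\rangle,\]
and $\bL\coloneqq\bigcup_n\bL_n$. Suppose that $y_n\notin(\bP_n\cup\bL_n)+\cO$ for all $n$. Then $y_0\notin\bL$, and $\bL\langle y_0\rangle/\bL$ is not wim.
\begin{proof}
Suppose $y_k\in\bL_n+\cO$ with $k<n$. Then $\exp(y_{k+1})=y_k-c_k$ lies in $\bL_n+\cO$ and is $\succ1$, so its value is in $\val(\bL_n)$ and $y_{k+1}\in\bL_n+\cO$. Iterating we reach $y_n\in\bL_n+\cO$, which is excluded. Thus no $y_k$ lies in $\bL+\cO$, and every $u_n\coloneqq y_n-c_n=\exp(y_{n+1})$ is reduced over $\bL$.

Note that $\bP_{n+1}=\bL_n\langle y_n\rangle$ and $\bL\langle y_0\rangle=\bL\langle y_n\rangle=\bigcup_k\bP_k$. Suppose $z\in\bL\langle y_0\rangle$ is wim over $\bL$. Then $z=f(y_n)$ for some $n$ and some $\bL_n$-definable $f$. For the derivation $\partial=\partial_{y_n}$ over $\bL$ we have $\partial u_n=1$, so Lemma~\ref{lem:wim-der}(1) gives
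\[-f''(y_n)/f'(y_n)\sim1/u_n.\]
The left side lies in $\bP_{n+1}$. Taking logarithms, $y_{n+1}\in\bP_{n+1}+\cO$, a contradiction.
\end{proof}
\end{lemma}

\subsection{Infinitesimal perturbations}

The two lemmas of this subsection are standard facts about models of $T$, with no valuation fixed. We write $x\approx_\bE y$ if $|x-y|<\bE^{>0}$.

\begin{lemma}\label{lem:end}
Let $\bE\subseteq\bK$ be models of $T$ and $S>\bK$. Every element of $\bK\langle S\rangle$ bounded by $\bK$ is $\approx_\bK$ to an element of $\bK$, and $\bE\langle S\rangle$ is cofinal in $\bK\langle S\rangle$.
\begin{proof}
If $f$ is $\bK$-definable and $f(S)$ is bounded by $\bK$, then $f(S)\approx_\bK\lim_{t\to+\infty}f(t)\in\bK$. The convex hull $V$ of $\bE\langle S\rangle$ in $\bK\langle S\rangle$ is $T$-convex and contains $\bK$ and $S$. The residue of $S$ is not that of an element of $\bK$. If $V$ were proper, then by Fact~\ref{fact:DL}(3) it would contain a model strictly larger than $\bK$; but the only such model is $\bK\langle S\rangle$.
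\end{proof}
\end{lemma}

\begin{lemma}\label{lem:perturb}
Let $\bE\subseteq\bK\subseteq\bU$ be models of $T$ with $\bE$ cofinal in $\bK$. Let $X$ be a basis of $\bK$ over $\bE$, and for $x\in X$ let $x'\in\bU$ satisfy $x'\approx_\bE x$. Then $x\mapsto x'$ extends to an elementary embedding $\theta:\bK\to\bU$ over $\bE$, and $\theta(y)\approx_\bE y$ for all $y\in\bK$.
\begin{proof}
Let $\overline x$ be a finite tuple of distinct elements of $X$. An $\bE$-definable set containing $\overline x$ contains a box centered at $\overline x$, whose radius can be taken in $\bE^{>0}$ by cofinality. So it contains $\overline x'$, and $\overline x'\equiv_\bE\overline x$. An $\bE$-definable function $f$ is continuous at $\overline x$, so in the same way $|f(\overline x')-f(\overline x)|<\varepsilon$ for each $\varepsilon\in\bE^{>0}$.
\end{proof}
\end{lemma}

\subsection{A subextension which is not constructible}

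\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $\kappa\coloneqq|T|^{\aleph_0}$, and take $(\bE_0,\cO_0)\models T_\convex$ of cardinality at most $\kappa$. No model of $T_\convex$ is spherically complete (\cite{KKS}, see \cite[Sec.~1.1]{F1}), so every model has a wim type. Hence $\bE_0$ has a wim-constructible extension $\bK_0$ of dimension $\aleph_0$. By Lemma~\ref{lem:end} and Remark~\ref{rmk:basic}(3), a wim simple extension has no element above its base, so $\bE_0$ is cofinal in $\bK_0$.

\emph{Step 1: two chains.}
We build continuous chains $(\bE_\xi)_{\xi\le\kappa}$ and $(\bK_\xi)_{\xi\le\kappa}$ of models of $T$ of cardinality at most $\kappa$, with $\bE_\xi$ a cofinal submodel of $\bK_\xi$. Abbreviate $\approx_{\bE_\xi}$ by $\approx_\xi$. At stage $\xi$ we consider one sequence $(a_k)_{k<\omega}$ in $\bK_\xi$. Since $\kappa^{\aleph_0}=\kappa$, and so $\mathrm{cf}(\kappa)>\omega$, the usual bookkeeping ensures that every sequence in $\bK_\kappa$ is considered at some stage.

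Take $S>\bK_\xi$ and define an embedding $\theta:\bK_\xi\to\bK_\xi\langle S\rangle$ as follows. Unless the $a_k$ are independent over $\bE_\xi$ and all greater than $1$, let $\theta$ be the inclusion. If they are, put $R_0\coloneqq S$ and $R_{k+1}\coloneqq\log\log R_k$. All $R_k$ are greater than $\bK_\xi$, so
\[\varepsilon_k\coloneqq\frac{\exp(R_{k+1}a_{k+1})}{R_k}=\frac{(\log R_k)^{a_{k+1}}}{R_k}\approx_\xi0.\]
Extend $(a_k)$ to a basis of $\bK_\xi$ over $\bE_\xi$. Let $\theta$ be the embedding of Lemma~\ref{lem:perturb} which sends $a_k$ to $a_k-\varepsilon_k$ and fixes the rest of the basis.

In either case choose an extension $\bK_{\xi+1}$ of $\bK_\xi$ with an isomorphism
\[j_\xi:\bK_{\xi+1}\to\bK_\xi\langle S\rangle\qquad\text{extending }\theta.\]
Put $S_\xi\coloneqq j_\xi^{-1}(S)$ and $\bE_{\xi+1}\coloneqq\bE_\xi\langle S_\xi\rangle$. Then $S_\xi>\bE_\xi$, and $\bE_{\xi+1}$ is cofinal in $\bK_{\xi+1}$ by Lemma~\ref{lem:end}.

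Let $\bE\coloneqq\bE_\kappa$, with the convex hull of $\cO_0$ as valuation ring, and let $(\bE_*,\cO)$ be its $T$-$\kappa^+$-spherical completion.

\emph{Step 2: $\bK_\kappa$ embeds in $\bE_*$ over $\bE$.}
We define elementary embeddings $\sigma_\xi:\bK_\xi\to\bE_*$ of models of $T$, over $\bE_\xi$, such that
\begin{equation}\label{eq:coherent}
\sigma_\delta(y)\approx_\xi\sigma_\xi(y)\qquad\text{for $\xi\le\delta\le\kappa$ and $y\in\bK_\xi$.}
\end{equation}
Fact~\ref{fact:wim}(3) gives $\sigma_0$. Given $\sigma_\xi$, we have $S_\xi>\sigma_\xi(\bK_\xi)$ by cofinality. So $\sigma_\xi$ extends to $\sigma:\bK_\xi\langle S\rangle\to\bE_*$ with $\sigma(S)=S_\xi$. The map $\sigma_{\xi+1}\coloneqq\sigma\circ j_\xi$ fixes $\bE_{\xi+1}$, and $\sigma_{\xi+1}(y)=\sigma(\theta(y))\approx_\xi\sigma_\xi(y)$ for $y\in\bK_\xi$.

Let $\delta\le\kappa$ be a limit and let $X$ be a basis of $\bK_\delta$ over $\bE_\delta$. For $x\in X$ the balls
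\[\sigma_{\xi+1}(x)+S_\xi^{-1}\cO\qquad(\xi<\delta,\ x\in\bK_\xi)\]
are nested by \eqref{eq:coherent}, so they have a common point $x'\in\bE_*$. Since $\cO$ is bounded by an element of $\bE_0$, we have $x'\approx_\xi\sigma_\xi(x)$ for all these $\xi$. Let $\overline x$ be a finite tuple of distinct elements of $X$, and let $\xi<\delta$ be such that $\overline x$ lies in $\bK_\xi$. Lemma~\ref{lem:perturb}, applied to $\bE_\xi\langle\sigma_\xi(\overline x)\rangle$, shows that $\overline x'$ has the same type as $\overline x$ over $\bE_\xi$, and that $f(\overline x')\approx_\xi\sigma_\xi(f(\overline x))$ for all $\bE_\xi$-definable $f$. Hence $x\mapsto x'$ extends to an embedding $\sigma_\delta$ over $\bE_\delta$. For each $y\in\bK_\delta$ it satisfies \eqref{eq:coherent} for all large enough $\xi<\delta$, and therefore, by induction, for all $\xi$ with $y\in\bK_\xi$.

From now on identify $\bK_\kappa$ with its image $\bK\coloneqq\sigma_\kappa(\bK_\kappa)$, with the valuation induced by $\bE_*$.

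\emph{Step 3: if a sequence $(p_k)_{k<\omega}$ in $\bK$ is independent over $\bE_\xi$, and $\bE_\xi$ is cofinal in $\bE_\xi\langle p_k:k<\omega\rangle$, then}
\begin{equation}\label{eq:separated}
p_n\not\approx_\xi q\qquad\text{for all $n$ and all }q\in\bE\langle p_k:k<n\rangle.
\end{equation}
Fix $n$ and put $\bA_\zeta\coloneqq\bE_\zeta\langle p_k:k<n\rangle$ for $\xi\le\zeta\le\kappa$. By Lemma~\ref{lem:end} and induction on $\zeta$, $\bE_\zeta$ is cofinal in $\bA_\zeta$ (so that $S_\zeta>\bA_\zeta$ for $\zeta<\kappa$), and every element of $\bA_\zeta$ bounded by $\bE_\xi$ is $\approx_\xi$ to an element of $\bA_\xi$. So if \eqref{eq:separated} failed, we would have $p_n\approx_\xi q$ for some $q\in\bA_\xi$. Cofinality then forces $p_n=q$, contradicting independence.

In particular a basis of $\bK_0$ over $\bE_0$ stays independent over $\bE$, so $\aleph_0\le\dim(\bK/\bE)\le\kappa$.

\emph{Step 4: conclusion.}
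Let $\bE\subseteq\bL\subseteq\bK$ with $\dim(\bL/\bE)=\aleph_0$. Choose a basis $(a_k)_{k<\omega}$ of $\bL/\bE$ with all $a_k>1$, and let $\xi$ be a stage at which it was considered. Put $x_k\coloneqq j_\xi^{-1}(a_k)$ and $r_k\coloneqq j_\xi^{-1}(R_k)\in\bE$. Applying $j_\xi^{-1}$ to the equality $j_\xi(a_k)=a_k-\varepsilon_k$ gives
\[a_k=x_k-\exp(r_{k+1}x_{k+1})/r_k\approx_\xi x_k.\]
So the elements $y_k\coloneqq r_kx_k>\cO$ satisfy $y_k-\exp(y_{k+1})=r_ka_k$. In the notation of Lemma~\ref{lem:nested} we therefore have $\bP_n=\bE\langle x_k:k<n\rangle$ and $\bL_n=\bE\langle a_k:k<n\rangle$.

Step~3 applies both to $(a_k)$ and to $(x_k)$. As $x_n\approx_\xi a_n$, it shows that $x_n$ is not $\approx_\xi$ to any element of $\bP_n\cup\bL_n$. Since $r_n>\bE_\xi$, it follows that $y_n\notin(\bP_n\cup\bL_n)+\cO$. By Lemma~\ref{lem:nested} the simple extension $\bL\langle y_0\rangle/\bL$ is not wim. It is not residual either, because $\res(\bE_*)=\res(\bE)$.

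Thus $\bK$ contains a purely valuational simple extension of $\bL$. So the gne-property fails at $y_0$ for $\bK/\bL$ and $\bE_*/\bL$, and by Proposition~\ref{prop:one-element}(1) these extensions are not constructible. This proves (1). If $\bK/\bE$ had a construction, its $\omega$-th term would be an $\bL$ as in (1) with $\bK/\bL$ constructible. This proves (2), and $\dim(\bK/\bE)\ge\aleph_1$ follows from Theorem~\ref{thm:B}(2).
\end{proof}

\section{Transserial o-minimal theories}\label{sec:transserial}

In this section we prove Theorem~\ref{thm:A} and record some consequences of the main results.

\subsection{Characterizations of transseriality}

We use the following part of Freni's theorem. Recall that $T$ is \emph{exponentially bounded} if every definable unary function is eventually bounded by an iterate of $\exp$.

\begin{fact}[{\cite[Thm.~A]{F2}}]\label{fact:transserial}
For exponential $T$, each of the following is equivalent to transseriality:
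\begin{enumerate}[label=(\alph*)]
\item $T$ is exponentially bounded and satisfies condition (2) of Theorem~\ref{thm:A};
\item all wim simple extensions have the gne-property;
\item all residual simple extensions have the gne-property.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:exp-bounded}
Condition (2) of Theorem~\ref{thm:A} implies that $T$ is exponentially bounded.
\begin{proof}
Suppose that a function $F$ definable in $\bK\models T$ is \emph{fast}, i.e.\ eventually exceeds each iterate of $\exp$. By o-minimality the derivative and the logarithm of a fast function are fast, and hence so is its logarithmic derivative.

Let $\bE\coloneqq\bK\langle s\rangle$ with $s>\bK$, valued by the convex hull of $\bK$. Let $b$ realize the special cut of $\bE$, and give $\bE\langle b\rangle$ the valuation ring $\cO$ of Fact~\ref{fact:DL}(2) which contains $b$. For $\partial=\partial_b$ we have $\partial\cO\subseteq\cO$ by Lemma~\ref{lem:bound}. Consider
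\[Q\coloneqq\{q\in\bE\langle b\rangle:\lder^kq\succ1\text{ for all }k\ge0\}.\]
This set is closed under $\lder$. It is also closed under $\asymp$: if $p\asymp q\in Q$, then $\lder p-\lder q\in\cO$, so $\lder p\asymp\lder q\in Q$, and we can iterate. Call $y\in\bE\langle b\rangle\setminus\bE$ \emph{wild} if $\lder\partial y\in Q$. Then $F(s+b)$ is wild, because each $\lder^k\partial F(s+b)$ is the value at $s+b$ of a fast $\bK$-definable function.

Wildness is invariant under translations and changes of sign. We claim that if $\exp(y)$ is wild, so is $y$. Put $p\coloneqq\partial y$, so that $p+\lder p\in Q$. If $p\preceq1$, then $\lder p\asymp p+\lder p$ lies in $Q$. If $p\succ1$, write $|p|=\rho^{-2}$ with $\rho\prec1$. Then $\lder p=-2\partial\rho/\rho\preceq1/\rho\prec p$, so $p\in Q$ and again $\lder p\in Q$.

By condition (2), $F(s+b)=g(z)$ for a gne $g$ over $\bE$ and some $z\equiv_\bE b$, and by the above $z$ is wild. But $z$ and $b$ both lie in $\cO$ and have new residues, so Lemma~\ref{lem:bound} gives $\partial_bz\preceq1$ and $\partial_zb\preceq1$. Thus $\partial z\asymp1$ and $\lder\partial z\preceq1$, a contradiction.
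\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
$(1)\Leftrightarrow(2)$ follows from Fact~\ref{fact:transserial}(a) and Lemma~\ref{lem:exp-bounded}.

$(1)\Rightarrow(3)$. Let $\bL\coloneqq\bE\langle\overline a\rangle$ and $y\in\bE_*\setminus\bL$. By Theorem~\ref{thm:B}(1), $\bE_*/\bL$ is constructible, so $\bL\langle y\rangle/\bL$ is wim or residual by Proposition~\ref{prop:one-element}(1). Now apply Fact~\ref{fact:transserial}(b) or (c).

$(3)\Rightarrow(4)$. Apply (3) to $y_n$ over $\bE\langle y_k:k<n\rangle$. Since gnes are injective, inductively this model equals $\bE\langle z_k:k<n\rangle$.

$(4)\Rightarrow(1)$. The case $N=1$ contains condition (b) of Fact~\ref{fact:transserial}.
\end{proof}

\subsection{Consequences for spherical completions}

In this last subsection $T$ is again arbitrary. The first corollary is the answer to the questions of \cite{F1}.

\begin{corollary}
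The following are equivalent:
\begin{enumerate}
\item $T$ is power-bounded;
\item $\bL/\bE$ is wim-constructible whenever $\bE\subseteq\bL\subseteq\bE_*$ and $\bE_*/\bE$ is;
\item $\bE_*/\bL$ is wim-constructible whenever $\bE\subseteq\bL\subseteq\bE_*$ and $\bE_*/\bE$ is.
\end{enumerate}
\begin{proof}
For power-bounded $T$, wim-constructible means immediate (\cite[Sec.~1]{F1}), so (2) and (3) hold. Any other $T$ is exponential by \cite{M}, and then both fail by Theorem~\ref{thm:C}.
\end{proof}
\end{corollary}

\begin{corollary}
Let $\bE_\lambda$ be the $T$-$\lambda$-spherical completion of $\bE$.
\begin{enumerate}
\item An extension of $\bE$ of countable dimension embeds in $\bE_\lambda$ over $\bE$ if and only if it is $\lambda$-bounded wim-constructible.
\item For every finite tuple $\overline a$ in $\bE_\lambda$, the model $\bE_\lambda$ is also the $T$-$\lambda$-spherical completion of $\bE\langle\overline a\rangle$.
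\end{enumerate}
\begin{proof}
(1) follows from Theorem~\ref{thm:B}(2) and Fact~\ref{fact:wim}(3), and (2) follows from Theorem~\ref{thm:B}(1) and Fact~\ref{fact:wim}(2).
\end{proof}
\end{corollary}

\end{document}
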